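\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\ess}{\spec_{\mathrm{ess}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\sD}{\mathscr D}
\newcommand{\sP}{\mathscr P}

\begin{document}
\title[The $S^1$-signature without the Witt condition]{An index formula for the $S^1$-equivariant signature without the Witt condition}
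\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orduz expressed Lott's signature $\sigma_{S^1}(M)$ of a semi-free circle action as the index of a Dirac-Schr\"odinger operator when the orbit space is a Witt space, and conjectured the same formula in the non-Witt case. We show that the conjecture fails for every non-Witt action: the kernel and the cokernel are both infinite dimensional. We then reverse the sign of the potential on an explicit spectral subspace. The resulting operator is essentially self-adjoint and discrete, and its index is $\sigma_{S^1}(M)$ for every circle action, semi-free or not, and every invariant metric. The correction is non-local along the fixed point set. We prove that in the non-Witt case no local potential has these properties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Lott introduced in \cite{L00} an invariant $\sigma_{S^1}(M)$ of circle actions on closed oriented manifolds $M$ of dimension $4k+1$. It is the signature of the intersection form on the compactly supported cohomology of $X\coloneqq(M-M^{S^1})/S^1$. An invariant metric on $M$ makes $X$ a Riemannian orbifold, incomplete if there are fixed points. Near a component $F\subset M^{S^1}$ of codimension $2N+2$, it is a bundle of cones whose link is a weighted projective space of complex dimension $N$. The \emph{Witt condition} says that $N$ is odd for every $F$. For semi-free actions $X$ is a manifold, the links are copies of $\mathbb CP^N$, and Lott proved that
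\begin{equation}\label{Eq:Lott}\tag{1}
\sigma_{S^1}(M)=\int_X L(TX)+\eta(M^{S^1}).
\end{equation}

Following a question of Lott, Orduz \cite{O17,O18} looked for an essentially self-adjoint operator on $X$ with index $\sigma_{S^1}(M)$, whatever the codimension of the fixed point set. For semi-free actions he proposed
\begin{equation}\label{Eq:Orduz}\tag{2}
\sD\coloneqq D+\tfrac12c(\bar\kappa)\varepsilon .
\end{equation}
Here $D=d+d^\dagger$ is the Hodge-de Rham operator of $X$, $\bar\kappa$ is the mean curvature form of the orbits, and $\varepsilon=(-1)^j$ on $j$-forms. The operator $\sD$ anti-commutes with the chirality involution $\star$, so it splits into two parts $\sD^\pm$. The main result of \cite{O18} is the identity $\ind(\sD^+)=\sigma_{S^1}(M)$ in the Witt case, and the same identity is conjectured there in the non-Witt case. Our first result settles this conjecture in the negative.

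\begin{THM}\label{THM1}
Let the action be semi-free. Then $\sD$ is essentially self-adjoint on $\Omega_c(X)$. If the Witt condition fails, then for every invariant metric its closure satisfies
\[
\dim\ker\sD^+=\dim\ker\sD^-=\infty .
\]
\end{THM}

The essential self-adjointness is already stated in \cite{O18}. We prove it again because the second assertion depends on it. That assertion shows that the discreteness claimed in \cite[Theorem 1(4)]{O18} is false in the non-Witt case. Example \ref{Ex:Kernel} gives a direct check.

The cause can be read off from the normal form of Br\"uning \cite{B09}. Close to $F$ the operator $\sD^+$ is modelled on
\begin{equation}\label{Eq:ModelD}\tag{3}
\frac{\partial}{\partial r}+A_H+\frac1r\Big(A_V-\frac\varepsilon2\Big),
\end{equation}
where the horizontal operator $A_H$ anti-commutes with the cone coefficient $A_V$ but \emph{commutes} with $\varepsilon$. If $N$ is even then $\ker A_V$ is the space of forms on $F$. Each even eigenform of $A_H$ in this space with eigenvalue $\lambda>0$ gives a square integrable solution $r^{1/2}e^{-\lambda r}$. On these modes the potential has the wrong sign.

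This suggests a repair. Let $\Pi$ be the joint spectral projection onto the modes with
\[
0<\varepsilon A_V<1,\qquad\text{or}\qquad A_V=0\ \text{ and }\ \varepsilon A_H>0 .
\]
We reverse the sign of the potential on the range of $\Pi$, that is, we add $r^{-1}\varepsilon\Pi$ to \eqref{Eq:ModelD}. This defines an operator $\sP$ on $X$ which equals $\sD$ outside an arbitrarily small neighborhood of $M^{S^1}$ (Definition \ref{Def:P}). The definition does not require the action to be semi-free.

\begin{THM}\label{THM2}
For every effective circle action on $M$ and every invariant metric, the operator $\sP:\Omega_c(X)\longrightarrow\Omega_c(X)$ has the following properties.
\begin{enumerate}
\item It anti-commutes with $\star$, and it is essentially self-adjoint and discrete.
\item $\ind(\sP^+)=\sigma_{S^1}(M)$.
\item If the action is semi-free and the Witt condition holds, then $\sP=\sD$.
\end{enumerate}
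\end{THM}

Thus Theorem \ref{THM2} contains the index theorem of \cite{O18} and removes both of its hypotheses. In particular the right hand side of \eqref{Eq:Lott}, including the eta invariant, is the index of $\sP^+$ for every semi-free action.

The projection $\Pi$ is not local, and one would prefer to add to $D$ a \emph{potential}, that is, a smooth symmetric bundle endomorphism over $X$ which anti-commutes with $\star$. In the non-Witt case this is impossible, however singular the potential is allowed to be at $M^{S^1}$.

\begin{THM}\label{THM3}
\leavevmode
\begin{enumerate}
\item Let $F$ be a component of the fixed point set of an effective circle action, with $N$ even. There is a constant $C_F$, depending only on the Riemannian manifold $F$, such that
\[
\ess(Q)\cap[-C_F,C_F]\neq\emptyset
\]
whenever $W$ is a potential and $Q$ is a self-adjoint extension of $D+W$ which anti-commutes with $\star$ and whose domain is a $C^\infty(M)^{S^1}$-module. In particular, no potential makes $D+W$ essentially self-adjoint and discrete.
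\item No potential which is natural under local equivariant isometries (Definition \ref{Def:Natural}) makes $D+W$ essentially self-adjoint and Fredholm for all semi-free actions in dimension $4k+1$.
\end{enumerate}
\end{THM}

So for a semi-free action, some potential makes $D+W$ essentially self-adjoint and discrete if and only if the Witt condition holds. Example \ref{Ex:Sharp} shows that one cannot take $C_F=0$. We do not decide for which $M$ there are such non-natural, non-discrete Fredholm operators, nor whether $\Pi$ also vanishes for all Witt actions that are not semi-free.

Let us place these results among earlier work. The signature operator on Witt spaces is treated in \cite{B09,ALMP12}, and the index formula of \cite{AGR} assumes an analytic Witt condition. The self-dual ideal boundary conditions of \cite{ALMP18} need a Lagrangian subspace in the middle cohomology of the link. There is none here, since for even $N$ this cohomology is a line. Krainer and Mendoza \cite{KM} give a general theory of boundary value problems for wedge operators, and Hunsicker \cite{H07} computes intersection cohomology signatures of non-Witt spaces. For $N=0$ the orbit space has a boundary, and our choice of $\Pi$ amounts to the boundary condition of Atiyah, Patodi and Singer \cite{APSI}, which is the model for it in general. Our use of the Leray-Hirsch theorem in the index computation follows \cite{L00}. Theorem \ref{THM3} is a quantitative form of the obstruction of Atiyah and Bott \cite{AB64} (see \cite{BDT89} for its expression in $K$-homology), and its proof borrows the twisting argument of Vafa and Witten \cite{VW84}.

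\section{Preliminaries}\label{Sec:Prelim}

\subsection{The orbit space and the operator $\sD$}

Throughout, $M$ is a closed connected oriented Riemannian manifold of dimension $4k+1\geq5$ with an effective isometric circle action, generated by the vector field $V$. Forms on the orbifold $X$ are the basic forms on $M-M^{S^1}$. Stokes' theorem, elliptic regularity and Hodge theory hold on orbifolds as on manifolds \cite{Ba56}. We write $g$ for the quotient metric and orient $X$ so that $\int_X\omega$ is a positive multiple of $\int_M|V|^{-2}V^\flat\wedge\omega$. By definition, $\sigma_{S^1}(M)$ is the signature of the form $\int_X\omega\wedge\omega'$ on $H^{2k}_c(X;\mathbb R)$.

Let $c(\xi)=\xi\wedge-\,\iota_{\xi^\sharp}$. The chirality involution $\star$ maps $j$-forms to $(4k-j)$-forms and is the Hodge star for $j=2k$. It anti-commutes with $D$ and $c(\xi)$ and commutes with $\varepsilon$. An operator $Q$ is \emph{odd} if it anti-commutes with $\star$, and then $Q^\pm$ is its restriction to the $\pm1$-eigenspace. A self-adjoint operator is \emph{discrete} if its resolvent is compact. We use the same symbol for an essentially self-adjoint operator and its closure.

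For a positive function $h$ one checks, separately on even and on odd forms, that
\begin{equation}\label{Eq:Conj}
h^{-\varepsilon/2}Dh^{-\varepsilon/2}=D-\tfrac12c(d\log h)\varepsilon .
\end{equation}
From now on $h\coloneqq|V|$. Since $\bar\kappa=-d\log h$, we have $\sD=h^{-\varepsilon/2}Dh^{-\varepsilon/2}$, and we take this as the definition of $\sD$ for all actions.

\subsection{Cutting and pasting}

We need a form of the relative index theorem \cite{GL83,Bu95}. Let $Y$ be a closed orbifold and $I$ a bounded open interval. For $j=1,2$ let $Z_j=Z_j'\cup Z_j''$ be an orbifold whose left part $Z_j'$ and right part $Z_j''$ overlap in a neck $I\times Y$. Let $Q_j$ be a closed operator between spaces of $L^2$-sections over $Z_j$. We make two assumptions.
\begin{itemize}
\item After a unitary identification of the bundles over the neck, $Q_1$ and $Q_2$ are given there by the same expression: an elliptic first order operator plus a bounded operator acting on each slice $\{r\}\times Y$. The domains contain the smooth sections with compact support in the neck.
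\item If $f\in C^\infty(I)$ is constant near each endpoint and is extended by constants, then $f$ preserves $\dom(Q_j)$ and $[Q_j,f]$ is the symbol evaluated at $df$.
\end{itemize}
We can then glue $Q_1$ and $Q_2$ to an operator $Q_{12}$ on $Z_1'\cup Z_2''$. Its domain consists of the $u$ with $fu\in\dom(Q_1)$ and $(1-f)u\in\dom(Q_2)$, where $f$ goes from $1$ to $0$ across $I$. The operator $Q_{21}$ on $Z_2'\cup Z_1''$ is defined in the same way.

\begin{lemma}\label{Lem:Cut}
The operator $Q_1\oplus Q_2$ is Fredholm if and only if $Q_{12}\oplus Q_{21}$ is, and then the indices agree.
\end{lemma}

\begin{proof}
Let $\vartheta(r)$ equal $0$ near the left endpoint of $I$ and $\pi/2$ near the right one. The rotation
\[
(u_1,u_2)\longmapsto(u_1\cos\vartheta+u_2\sin\vartheta,\,-u_1\sin\vartheta+u_2\cos\vartheta)
\]
is unitary and identifies the two domains. It intertwines the two operators up to a bundle map with compact support in the neck, which is relatively compact by Rellich's lemma.
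\end{proof}

\subsection{Cylindrical ends}\label{Sec:Cyl}

On an oriented Riemannian product $I\times Y$ of dimension $4k$, define an endomorphism $\alpha$ of $\wedge T^*Y$ by $\star\sigma=-dr\wedge\alpha\sigma$. Up to sign, $\alpha$ is the chirality involution of $Y$. It commutes with $D_Y$ and anti-commutes with $\varepsilon$. We identify $\wedge T^*Y$ with the $+1$-eigenbundle of $\star$ by $\sigma\mapsto(\sigma+\star\sigma)/\sqrt2$, and with the $-1$-eigenbundle by composing this map with $c(dr)$. Then
\begin{equation}\label{Eq:Product}
D^+=\partial_r+D_Y\alpha,\qquad (c(dr)\varepsilon)^+=\varepsilon,\qquad c(\xi)^+=c(\xi)\alpha\quad(\xi\in T^*Y).
\end{equation}

We use the following standard facts \cite{APSI,APSIII,RS95}. Consider an orbifold with cylindrical ends and an elliptic first order operator on it, plus a bounded term acting on slices, which equals $\partial_r+A$ on each end with $A$ self-adjoint and invertible. It is Fredholm on the domain $H^1$. Its index is unchanged by deformations over a compact set, and by norm continuous bounded deformations of $A$ through invertible self-adjoint operators. On $\mathbb R\times Y$ the index of $\partial_r+A(r)$ is, up to sign, the spectral flow of $A(r)$.

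The next lemma is essentially contained in \cite[Section 4]{APSI}. We include the proof since we need it for orbifolds.

\begin{lemma}\label{Lem:APS}
Let $\widehat X$ be an oriented Riemannian orbifold of dimension $4k$ which is compact apart from a product end $(-\infty,0]\times Y$. Let $A=D_Y\alpha$ and let $\delta>0$ satisfy $\spec(A)\cap[-\delta,\delta]\subset\{0\}$. Let $\chi(r)$ be a cut-off function on the end, equal to $1$ for $r\ll0$. Then $\ind(D^++\delta\chi\varepsilon)$ is the signature of the intersection form on $H_c^{2k}(\widehat X)$.
\end{lemma}

\begin{proof}
Let $w$ be a smooth function equal to $r$ on the end. By \eqref{Eq:Conj} and \eqref{Eq:Product}, the index is the trace of $\star$ on the $L^2$-kernel of $e^{\delta w\varepsilon}De^{\delta w\varepsilon}=D+\delta c(dw)\varepsilon$. Expand in eigenforms on the end. We see that $e^{\delta w\varepsilon}$ maps this kernel onto the space $\mathcal K$ spanned by the even exponentially decaying solutions and the odd bounded solutions of $Dv=0$.

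A bounded solution converges exponentially to $a+dr\wedge b$ with $a$ and $b$ harmonic on $Y$. So $dv=-d^\dagger v$ decays exponentially, and integration by parts gives $\norm{dv}^2=-\inner{dv}{d^\dagger v}=0$. Hence $\mathcal K$ is graded by degree, and only $\mathcal K^{2k}$ contributes to the trace of $\star$. This is the space of closed and coclosed $L^2$-forms of degree $2k$, and the trace is the signature of the intersection form on it.

A closed compactly supported form differs from its orthogonal projection to $\mathcal K^{2k}$ by an element of $\overline{d\Omega_c}$. So the projection $H_c^{2k}(\widehat X)\to\mathcal K^{2k}$ preserves the intersection form. It is onto: for $v\in\mathcal K^{2k}$ we have $v=d\beta$ on the end, where $\beta=\int_{-\infty}^r\iota_{\partial_r}v$ decays exponentially, and $v-d(\chi\beta)$ has compact support and projects to $v$. Thus the two signatures agree.
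\end{proof}

\section{Local description close to $M^{S^1}$}\label{Sec:Local}

\subsection{The model operator}

Let $F$ be a component of $M^{S^1}$, of dimension $4k-2N-1$. All constructions are made at every component, and we suppress the direct sum over the components from the notation.

The normal bundle $NF$ has a complex structure for which the weights of the action are positive. In particular $F$ is orientable. The normal connection has as structure group the centralizer $G$ of the circle in $U(N+1)$, which is a product of unitary groups. The quotient of the sphere bundle of $NF$ is a fiber bundle $\pi:\cF\to F$ with fiber $\mathbb P\coloneqq S^{2N+1}/S^1$, and the connected group $G$ acts on $\mathbb P$ by isometries. Let $e\in\Omega^2(\cF)$ be the curvature of a connection form for the circle action on the sphere bundle. By the Gysin sequence, $1,e,\dots,e^N$ restrict to a basis of $H^*(\mathbb P;\mathbb R)$. The Leray-Hirsch theorem therefore gives
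\begin{equation}\label{Eq:LH}
\dim H^*(\cF)=(N+1)\dim H^*(F).
\end{equation}

Let $g_H=\pi^*g^{TF}$, and let $g_V$ be the fiber metric, extended by zero on the horizontal distribution. For a positive function $\phi(r)$ put
\[
g_\phi\coloneqq dr^2\oplus g_H\oplus\phi(r)^2g_V .
\]
The normal exponential map identifies the part of $X$ near $F$ with $(0,r_0)\times\cF$. Fix a metric $g_0$ on $X$ which equals $dr^2\oplus g_H\oplus r^2g_V$ there, and a smooth positive function $\rho$ on $X$ which equals $r$ there. If $\nabla$ and $\mathrm{Rm}$ are the connection and the curvature of $g_0$, then
\begin{equation}\label{Eq:Asymp}
|\nabla^j(g-g_0)|=O(\rho^{1-j})\quad(j\le2),\qquad|\mathrm{Rm}|=O(\rho^{-2}),\qquad C^{-1}\le h/\rho\le C .
\end{equation}
Indeed, near $F$ the metrics $g$ and $g_0$ are quotients of two smooth metrics on $NF$ which agree along the zero section. Dilate by $1/r$ a ball of radius $r/2$ centered at distance $r$ from $F$. The two metrics become uniformly bounded and $O(r)$-close in $C^\infty$, and $V$ becomes bounded in $C^\infty$ and bounded away from zero. These bounds pass to the local quotients and give \eqref{Eq:Asymp}.

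The exterior derivative of $\cF$ splits as $d_H+d_V+d_R$ into parts of (horizontal, vertical) bidegree $(1,0)$, $(0,1)$ and $(2,-1)$, where $d_R$ has order zero \cite[Proposition 10.1]{BGV}. Put $D_\bullet=d_\bullet+d_\bullet^\dagger$, with adjoints taken in the Hilbert space $H\coloneqq L^2(\wedge T^*\cF)$ of the metric $g_H\oplus g_V$. Let $\nu$ be the vertical degree minus $N$, and define the symmetric operators
\[
A_H\coloneqq D_H\alpha,\qquad B\coloneqq D_V\alpha,\qquad R\coloneqq D_R\alpha,\qquad A_V\coloneqq B+\nu .
\]

\begin{proposition}[{cf.\ \cite[Theorem 2.5]{B09}}]\label{Prop:Model}
The signature operator of $g_\phi$ is unitarily equivalent to
\begin{equation}\label{Eq:Model}
\partial_r+A_H+\phi^{-1}(B+\phi'\nu)+\phi R .
\end{equation}
The operator $R$ is bounded, $A_H$ anti-commutes with $B$ and with $\nu$, and $\varepsilon$ commutes with $A_H$, $B$ and $\nu$.
\end{proposition}

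\begin{proof}
The map $\phi^\nu$ is unitary from the forms of the product metric to the forms of $g_\phi$, and it intertwines the chirality involutions. It transforms $d$ into
\[
dr\wedge(\partial_r+\phi'\phi^{-1}\nu)+d_H+\phi^{-1}d_V+\phi\,d_R .
\]
Taking for $\phi$ an arbitrary constant, we see that $\alpha$ commutes with each of $D_H$, $D_V$ and $D_R$. Clearly $\alpha\nu=-\nu\alpha$. Adding the adjoint and using the identifications of Section \ref{Sec:Cyl} gives \eqref{Eq:Model}.

The operator $d_H$ is the covariant exterior derivative on forms on $F$ with values in the associated bundle with fiber $\Omega(\mathbb P)$. Since $G$ acts isometrically, both $d_V$ and $d_V^\dagger$ are parallel. They therefore anti-commute with $d_H$ and, by taking adjoints, with $d_H^\dagger$. So $D_H$ anti-commutes with $D_V$ and commutes with $\nu$, and the stated relations follow.
\end{proof}

\subsection{The spectrum of the cone coefficient}

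The operators $A_H^2$ and $B^2=D_V^2$ commute with $A_H$, $B$, $\nu$, $\varepsilon$ and $\alpha$, and their sum $(A_H+B)^2$ is elliptic. So $H$ is the orthogonal sum of their joint eigenspaces, which we call \emph{blocks}. Each block is finite dimensional, consists of smooth forms, and is preserved by the five operators just listed. Write $H_0\coloneqq\ker B$ and $H_1\coloneqq H_0^\perp$.

Since $G$ is connected, it acts trivially on the harmonic forms of $\mathbb P$. Thus $H_0=L^2(\wedge T^*F)\otimes H^*(\mathbb P)$, and $D_H$ acts there as $D_F\otimes1$. By \eqref{Eq:LH}, the block $E_0\coloneqq\ker A_H\cap\ker B$ satisfies
\begin{equation}\label{Eq:E0}
\dim E_0=\dim H^*(\cF).
\end{equation}

\begin{lemma}[{cf.\ \cite[Theorem 3.1]{B09}}]\label{Lem:Spec}
\leavevmode
\begin{enumerate}
\item Let $N\geq1$ and let $\lambda_1$ be the least positive eigenvalue of the Hodge Laplacian of $\mathbb P$. For $s\in[0,1]$ we have $|B+s\nu|\geq\sqrt{\lambda_1+s^2/4}-s/2>0$ on $H_1$.
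\item If $N$ is odd then $\ker A_V=0$. If $N$ is even then $\ker A_V\cong L^2(\wedge T^*F)$, and $A_H$ acts there, up to sign, as the tangential signature operator $A_F\coloneqq D_F\alpha_F$.
\item If the action is semi-free then $\spec(A_V)\cap(-1,1)\subset\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $H_1$ let $\zeta$ be $+1$ on the range of $d_V$ and $-1$ on the range of $d_V^\dagger$. The operator $\tilde\nu=\nu-\zeta/2$ has its eigenvalues in $\mathbb Z+1/2$, commutes with $D_V$ and anti-commutes with $\alpha$. Hence $(B+s\tilde\nu)^2=B^2+s^2\tilde\nu^2\geq\lambda_1+s^2/4$, which gives (1).

On $H_0$ we have $A_V=\nu$, with eigenvalues $2j-N$ for $0\le j\le N$. So $\ker A_V=L^2(\wedge T^*F)\otimes H^N(\mathbb P)$. For even $N$ the second factor is a line, on which the chirality involution of $\mathbb P$ is $\pm1$. This proves (2).

For (3) it suffices, by (1), to show that $\lambda_1\geq2$. Here $\mathbb P$ is $\mathbb CP^N$ with holomorphic sectional curvature $4$, and its Hodge Laplacian is the Casimir operator of $SU(N+1)$ \cite{IT78}. The center acts trivially, so the highest weights which occur lie in the root lattice. Each non-zero one dominates the highest root. Thus $\lambda_1$ is at least the Casimir eigenvalue of the adjoint representation, which is the first eigenvalue $4(N+1)$ on functions.
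\end{proof}

\subsection{The corrected operator $\sP$}

The operator $A_H$ preserves $\ker A_V$. So, writing $\mathbf 1_J$ for the indicator function of a set $J$, we can define an orthogonal projection
\[
\Pi\coloneqq\mathbf 1_{(0,1)}(\varepsilon A_V)+\mathbf 1_{\{0\}}(A_V)\,\mathbf 1_{(0,\infty)}(\varepsilon A_H).
\]
It preserves every block, and hence also the space of smooth forms. The corrected cone coefficient is
\[
S\coloneqq A_V-\tfrac12\varepsilon+\varepsilon\Pi .
\]

\begin{lemma}\label{Lem:J}
We have $|S|\geq1/2$. The involution $J\coloneqq\sgn S$ equals $\sgn A_V$ on $(\ker A_V)^\perp$, has trace zero on $E_0$, and satisfies
\begin{equation}\label{Eq:Pos}
\re\inner{A_H\sigma}{J\sigma}\geq0\qquad\text{for all }\sigma\in\Omega(\cF).
\end{equation}
\end{lemma}

\begin{proof}
On the eigenspace $\varepsilon A_V=a\neq0$, the operator $\varepsilon S$ is $a+1/2$ if $0<a<1$, and $a-1/2$ otherwise. In both cases it has the sign of $a$ and modulus at least $1/2$. So $J=\sgn A_V$ on $(\ker A_V)^\perp$, and there $J$ anti-commutes with $A_H$. On $\ker A_V$ we have $\varepsilon S=1/2$ where $\varepsilon A_H>0$, and $\varepsilon S=-1/2$ where $\varepsilon A_H\le0$. So $JA_H=|A_H|$ there. This proves \eqref{Eq:Pos}.

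On $E_0$ we have $J=\sgn\nu$ where $\nu\neq0$, and $J=-\varepsilon$ where $\nu=0$. So $J$ anti-commutes with $\alpha$ on $E_0$ and has trace zero there.
\end{proof}

It remains to transfer the correction from $g_0$ to $g$. For $s\in[0,1]$ write $g_s\coloneqq(1-s)g_0+sg=g_0(b_s\cdot,b_s\cdot)$, with $b_s$ symmetric and positive. The bundle map $\mathcal I_s\coloneqq(\det b_s)^{-1/2}\wedge b_s^*$ is unitary from the $L^2$-forms of $g_0$ to those of $g_s$. It preserves the degree and intertwines the chirality involutions. By \eqref{Eq:Asymp}, the bundle map $\mathcal G\coloneqq(\rho/h)^{\varepsilon/2}\mathcal I_1$ is bounded and has a bounded inverse.

\begin{definition}\label{Def:P}
Let $\psi\in C_c^\infty([0,r_0))$ be real and equal to $1$ near $0$. Let $K$ be the odd operator, symmetric with respect to $g_0$, with $K^+=\psi(r)r^{-1}\varepsilon\Pi$. We set
\[
\sP\coloneqq\sD+\mathcal GK\mathcal G^*:\Omega_c(X)\longrightarrow\Omega_c(X).
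\]
\end{definition}

The operator $\sP$ is odd and symmetric, and it depends only on the metric of $M$ and on $\psi$. If the action is semi-free and the Witt condition holds, then $\Pi=0$ by Lemma \ref{Lem:Spec}. This proves Theorem \ref{THM2}(3).

We study $\sP$ through the family
\[
P_s\coloneqq\mathcal I_s^*\rho^{-\varepsilon/2}D_{g_s}\rho^{-\varepsilon/2}\mathcal I_s+K,\qquad s\in[0,1],
\]
of odd symmetric operators on the $L^2$-forms of $g_0$. By \eqref{Eq:Conj} and Proposition \ref{Prop:Model},
\begin{equation}\label{Eq:P0}
\sP=\mathcal GP_1\mathcal G^*,\qquad P_0^+=\partial_r+A_H+r^{-1}S+rR\quad\text{for small }r .
\end{equation}

\section{Self-adjointness and discreteness}\label{Sec:SA}

\subsection{The model estimate}

Let $I$ be $\mathbb R$ or $(0,\infty)$. Call a smooth positive function $\phi$ on $I$ \emph{admissible} if it is constant near each infinite end of $I$ and, in the second case, equals $r$ near $0$. On $C_c^\infty(I,\Omega(\cF))\subset L^2(I,H)$ consider
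\[
T_\phi\coloneqq\partial_r+A_H+\phi^{-1}S,\qquad T_\phi^\dagger=-\partial_r+A_H+\phi^{-1}S .
\]

\begin{lemma}\label{Lem:T}
Let $\phi$ be admissible and let $T$ be $T_\phi$ or $T_\phi^\dagger$.
\begin{enumerate}
\item The minimal and the maximal domain of $T$ coincide. For semi-free actions this remains true if $S$ is replaced by $A_V-\varepsilon/2$.
\item Every $u$ in this domain satisfies $\norm{\phi^{-1/2}u}^2\le2\norm{Tu}\norm u$. In particular $T$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we must show that $\inner{T_\phi u}{v}=\inner{u}{T_\phi^\dagger v}$ for $u$ and $v$ in the maximal domains. It suffices to do so on each block. There $A_H$ is bounded, and only the endpoint $0$ can give a boundary term. We diagonalize $S$ and argue as in \cite{BS88}. Let $u$ and $f=u'+su/r$ be square integrable scalar functions on $(0,1)$, with $|s|\geq1/2$. If $s\geq1/2$ then $r^{-s}\notin L^2$, so $u=r^{-s}\int_0^rx^sf\,dx$. If $s\le-1/2$ then $u=r^{-s}(u(1)-\int_r^1x^sf\,dx)$. In both cases the Cauchy-Schwarz inequality gives $|u(r)|^2=O(r\log(1/r))$. The same holds for $v$, so the boundary term vanishes. We used only that $S$ preserves the blocks and that $|S|\geq1/2$. For semi-free actions this is also true of $A_V-\varepsilon/2$, by Lemma \ref{Lem:Spec}(3).

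For (2), let $u$ be smooth with compact support. Then $\re\inner{u'}{Ju}=0$, so Lemma \ref{Lem:J} gives
\[
\re\inner{Tu}{Ju}\geq\inner{\phi^{-1}|S|u}{u}\geq\tfrac12\norm{\phi^{-1/2}u}^2 .
\]
The estimate follows and extends to the closure. As $\phi$ is bounded, both $T$ and, by (1), its adjoint are bounded below.
\end{proof}

\begin{proposition}\label{Prop:P0}
The operator $P_0$ is essentially self-adjoint and discrete. For semi-free actions $P_0-K$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
Let $\tau$ be small and let $\chi(r)\in[0,1]$ be a cut-off function supported in $r<\tau$ and equal to $1$ near $0$. It commutes with $K$. Let $u$ be in the maximal domain. Since $K$ is bounded away from $r=0$, elliptic regularity shows that $(1-\chi)u$ is an $H^1$-form with compact support. So it lies in the minimal domain. The same is true of $\chi u$, by \eqref{Eq:P0}, Lemma \ref{Lem:T}(1) and the boundedness of $R$. This proves both statements on self-adjointness.

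Now let $u_n$ have graph norm at most $1$ and tend weakly to $0$ in the domain of $P_0$. By Rellich's lemma $u_n\to0$ in $L^2_{\mathrm{loc}}$. Lemma \ref{Lem:T}(2) gives
\[
\norm{\chi u_n}\le2\tau\,(C+\norm{\chi'u_n}),
\]
with $C$ independent of $\tau$. Hence $\limsup\norm{u_n}\le2C\tau$ for all small $\tau$. So the domain embeds compactly in $L^2$.
\end{proof}

\subsection{Passage to the quotient metric}

\begin{proposition}\label{Prop:Transfer}
The operator $\sP$ is essentially self-adjoint and discrete, and $\ind(\sP^+)=\ind(P_0^+)$. For semi-free actions $\sD$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
Write $P_s=p_s\cdot\nabla+q_s+K$ with bundle maps $p_s$ and $q_s$. By \eqref{Eq:Asymp} we have, uniformly in $s$,
\[
\partial_sp_s=O(\rho),\qquad\partial_sq_s=O(1),\qquad q_s=O(\rho^{-1}).
\]
Moreover $\rho K$ is bounded and the curvature of $g_s$ is $O(\rho^{-2})$. For $u\in\Omega_c(X)$, the Weitzenb\"ock formula of $g_s$ applied to $\rho\,\mathcal I_su$ therefore gives $\norm{\rho\nabla u}\le C(\norm{P_su}+\norm u)$. Consequently
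\begin{equation}\label{Eq:Kato}
\norm{(P_{s'}-P_s)u}\le C'|s'-s|\,(\norm{P_su}+\norm u),
\end{equation}
with $C'$ independent of $s$ and $s'$. We start from Proposition \ref{Prop:P0} and apply the Kato-Rellich theorem finitely many times. It follows that all $P_s$ are essentially self-adjoint and that their closures have the same domain. So they are discrete, and by \eqref{Eq:Kato} the index of $P_s^+$ is constant.

The bundle map $\mathcal G$ is smooth, bounded with bounded inverse, and compatible with $\star$. Thus essential self-adjointness, compactness of the embedding of the domain, and the index all pass from $P_1$ to $\mathcal GP_1\mathcal G^*=\sP$. The same argument without $K$ proves the last assertion, since $\sD=\mathcal G(P_1-K)\mathcal G^*$.
\end{proof}

This proves Theorem \ref{THM2}(1).

\section{The kernel of $\sD$ in the non-Witt case}\label{Sec:Kernel}

Let $\mathcal K$ be the space of square integrable $2k$-forms on $(X,g)$ which are closed and coclosed, with no condition at $M^{S^1}$. It is preserved by $\star$, so $\mathcal K=\mathcal K^+\oplus\mathcal K^-$. On a manifold with boundary it is classical that $\mathcal K$ is infinite dimensional. The same happens at every non-Witt component, for any action.

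\begin{proposition}\label{Prop:K}
If the Witt condition fails, then $\dim\mathcal K^+=\dim\mathcal K^-=\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the space of closed square integrable $2k$-forms, with the Hermitian form $q(\omega)=\int_X\omega\wedge\bar\omega=\inner{\omega}{\star\omega}$. We have $\mathcal Z=\mathcal K\oplus\overline{d\Omega_c^{2k-1}(X)}$, and the second summand lies in the radical of $q$. So it suffices to find infinite dimensional subspaces of $\mathcal Z$ on which $q$ is positive definite, respectively negative definite.

Let $F$ be a component with $N$ even. Then $\dim F=4p-1$, where $p=k-N/2\geq1$. For a real form $\beta\in\Omega^{2p-1}(F)$ put
\[
\omega_\beta\coloneqq d\big(\psi(r)\,\pi^*\beta\wedge e^{N/2}\big)\in\Omega^{2k}(X).
\]
The components of $\omega_\beta$ have vertical degree at most $N$, so $|\omega_\beta|^2=O(r^{-2N})$. The volume density is $O(r^{2N})$, so $\omega_\beta\in\mathcal Z$. Stokes' theorem and integration over the fiber give
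\[
q(\omega_\beta)=\pm\int_{\mathbb P}e^N\cdot\int_F\beta\wedge d\beta ,
\]
with a sign independent of $\beta$, and $\int_{\mathbb P}e^N\neq0$.

On $(2p-1)$-forms supported in a coordinate ball of $F$, the bilinear form $\int\beta\wedge d\beta'$ is symmetric and non-zero, and a reflection of the ball changes its sign. So each ball supports forms $\beta$ with $q(\omega_\beta)$ of either sign. Forms supported in disjoint balls give $q$-orthogonal forms $\omega_\beta$. Infinitely many disjoint balls give the required subspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
The operator $\sD$ is essentially self-adjoint by Proposition \ref{Prop:Transfer}, so its closure is its maximal extension. On even forms $\sD=h^{1/2}Dh^{-1/2}$, and $h$ is bounded. Thus $\omega\mapsto h^{1/2}\omega$ injects $\mathcal K^\pm$ into $\ker\sD^\pm$, and Proposition \ref{Prop:K} applies.
\end{proof}

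\begin{remark}
Theorem 1 of \cite{O18} concerns an operator $\sD'$ which differs from $\sD$ by a term vanishing on even forms. The even elements of $\ker\sD$ are limits, in the graph norm, of even forms with compact support. So they also lie in the kernel of the closure of $\sD'$, which is therefore not discrete in the non-Witt case. The discreteness was to follow by adapting the parametrix of \cite{B09}. In that setting the anti-commutator of $A_H$ with the cone coefficient is a vertical operator. For $A_V-\varepsilon/2$ it equals $-\varepsilon A_H$, which is not vertical.
\end{remark}

\begin{example}\label{Ex:Kernel}
Let $M=T^3\times S^2$, with a flat torus and the circle rotating the round sphere. Then $X=T^3\times(0,\pi)$ is flat and $h=\sin r$. If a $1$-form $\beta$ on $T^3$ satisfies $*d\beta=\lambda\beta$ with $\lambda\neq0$, then one of the two closed forms $d(e^{\pm\lambda r}\beta)$ is self-dual and the other is anti-self-dual. So $\sD$ annihilates $\sqrt{\sin r}\,d(e^{\pm\lambda r}\beta)$. These forms lie in the minimal domain, because logarithmic cut-off functions $\chi_n$ satisfy $\int|\chi_n'|^2\sin r\,dr\to0$.
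\end{example}

\section{The index theorem}\label{Sec:Index}

We now prove Theorem \ref{THM2}(2). By Proposition \ref{Prop:Transfer} we have to compute $\ind(P_0^+)$. We first replace the cones by a cylindrical end, and then deform the operator on that end to the one in Lemma \ref{Lem:APS}.

\subsection{Reduction to a cylindrical end}

For small $t\in(0,1]$ let $\phi$ be admissible on $\mathbb R$, with $\phi=t$ for $r\le0$ and $\phi=r$ on $[2t,3t]$. Let $\widehat X$ be obtained from $(X,g_0)$ by replacing $(0,3t)\times\cF$ by $(-\infty,3t)\times\cF$ with the metric $g_\phi$. It is diffeomorphic to $X$ and has a product end. By Proposition \ref{Prop:Model}, its signature operator $\widehat D^+$ equals $\partial_r+A_t$ on the end, where
\[
A_t\coloneqq A_t^0+tR,\qquad A_t^0\coloneqq A_H+t^{-1}B .
\]
If $A$ is self-adjoint and invertible and $A-A_t$ is bounded, put
\[
i(A)\coloneqq\ind\big(\widehat D^++\chi\,(A-A_t)\big),
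\]
with $\chi$ as in Lemma \ref{Lem:APS}. By Section \ref{Sec:Cyl}, $i$ is constant along norm continuous paths of such operators.

\begin{proposition}\label{Prop:Red}
We have $\ind(P_0^+)=i(A_H+t^{-1}S)$.
\end{proposition}

\begin{proof}
Remove the term $rR$ from $P_0^+$ on $r\le3t$ by means of a cut-off function. Since $P_0$ is discrete, the resulting operator $Q_1$ has the same index. Apply Lemma \ref{Lem:Cut} to $Q_1$ and $Q_2=T_\phi$, with the neck $(2t,3t)\times\cF$. The glued operator $Q_{12}$ is $T_{\tilde\phi}$ for an admissible function $\tilde\phi$ on $(0,\infty)$. By Lemma \ref{Lem:T} both $Q_2$ and $Q_{12}$ are invertible, so $\ind Q_1=\ind Q_{21}$. Finally, $Q_{21}$ is a bounded perturbation of $\widehat D^+$ and equals $\partial_r+A_H+t^{-1}S$ on the end.
\end{proof}

\subsection{Deformation of the tangential operator}

Let $3\delta$ be the least positive eigenvalue of $|A_H+B|$. For $t\le1$ we have $(A_t^0)^2=A_H^2+t^{-2}B^2\geq(A_H+B)^2$. Hence
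\begin{equation}\label{Eq:Gap}
\ker A_t^0=E_0,\qquad|A_t^0|\geq3\delta\quad\text{on }E_0^\perp .
\end{equation}
We fix $t$ so small that $t\norm R<\delta$.

\begin{lemma}\label{Lem:Gap}
We have $\spec(A_t)\cap[-2\delta,2\delta]\subset\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Gap} and the choice of $t$, the operator $A_t$ has exactly $\dim E_0$ eigenvalues in $[-2\delta,2\delta]$, counted with multiplicity. By Hodge theory its kernel has dimension $\dim H^*(\cF)$. These numbers agree by \eqref{Eq:E0}.
\end{proof}

\begin{proposition}\label{Prop:Path}
We have $i(A_H+t^{-1}S)=i(A_t+\delta\varepsilon)$.
\end{proposition}

\begin{proof}
We join the two operators by a path of bounded self-adjoint perturbations, all of them invertible. Let $\Pi_0$ be the orthogonal projection onto $H_0$.

\emph{Step 1.} Deform $t^{-1}S$ linearly to $\delta J$ on $H_0$ and to $t^{-1}A_V$ on $H_1$. By Lemmas \ref{Lem:Spec}(1) and \ref{Lem:J}, each operator $S'$ on this path commutes with $J$ and satisfies $JS'\geq c>0$. Then \eqref{Eq:Pos} gives $\re\inner{(A_H+S')\sigma}{J\sigma}\geq c\norm\sigma^2$, so $A_H+S'$ is invertible.

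\emph{Step 2.} On $H_1$ follow $A_H+t^{-1}(B+s\nu)$ from $s=1$ to $s=0$. The two summands anti-commute, and the second is invertible by Lemma \ref{Lem:Spec}(1). We arrive at $A_t^0+\delta J\Pi_0$.

\emph{Step 3.} Deform $J\Pi_0$ to $\varepsilon$. On $E_0^\perp$ take the linear path, which keeps the operator invertible by \eqref{Eq:Gap}. On $E_0$ both $J$ and $\varepsilon$ have trace zero, by Lemma \ref{Lem:J} and because $\alpha\varepsilon=-\varepsilon\alpha$. So they are joined there by a path of self-adjoint involutions. We arrive at $A_t^0+\delta\varepsilon$.

\emph{Step 4.} Since $|A_t^0+\delta\varepsilon|\geq\delta>t\norm R$, we can add $stR$ for $s\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
Only (2) remains. Propositions \ref{Prop:Transfer}, \ref{Prop:Red} and \ref{Prop:Path} give $\ind(\sP^+)=i(A_t+\delta\varepsilon)$. By Lemmas \ref{Lem:Gap} and \ref{Lem:APS}, this is the signature of the intersection form on $H_c^{2k}(\widehat X)\cong H_c^{2k}(X)$, which is $\sigma_{S^1}(M)$.
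\end{proof}

\section{The obstruction for local potentials}\label{Sec:NoGo}

\subsection{A bound for the essential spectrum}

Let $F$ be a component with $N$ even, and put $f=\dim F$. Choose a smooth map $\gamma:F\to U(m)$, with $m$ large, which is a map $F\to S^f$ of degree one followed by a generator of $\pi_f(U(m))\cong\mathbb Z$. Put $\theta\coloneqq\gamma^{-1}d\gamma$ and
\begin{equation}\label{Eq:CF}
C_F\coloneqq\sup_F\norm{c(\theta)},
\end{equation}
where $c(\theta)$ acts on $\wedge T^*F\otimes\mathbb C^m$. We also write $\gamma$ and $\theta$ for their pull-backs to $(0,r_0)\times\cF$.

\begin{lemma}\label{Lem:Flow}
Let $\delta>0$ be small, and let $\chi(r)$ equal $1$ for $r\ll0$ and $0$ for $r\gg0$. On $\mathbb R\times\cF$, with coefficients in $\mathbb C^m$,
\[
\ind\big(\partial_r+A_H+A_V+\delta+\chi\,c(\theta)\alpha\big)=\pm2^{(f+1)/2}.
\]
\end{lemma}

\begin{proof}
The operators at the two ends are conjugate under $\gamma$, and they are invertible for small $\delta>0$. So the index is, up to sign, the spectral flow of $A_H+s\,c(\theta)\alpha+A_V+\delta$ for $s\in[0,1]$. Like $A_H$, the operator $c(\theta)\alpha$ anti-commutes with $A_V$. So the path preserves $\ker A_V$, and on $(\ker A_V)^\perp$ it is invertible once $\delta$ is smaller than the least positive eigenvalue of $|A_V|$.

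On $\ker A_V$, by Lemma \ref{Lem:Spec}(2), the path consists of the operators $\pm A_F$ twisted by the connections $d+s\theta$ and shifted by $\delta$. By \cite[Section 7]{APSIII}, its spectral flow is, up to sign, the index of the signature operator of $S^1\times F$ with coefficients in the bundle $E$ with clutching function $\gamma$. By Bott periodicity, $\operatorname{ch}(E)-m$ is a generator of the integral cohomology in top degree. The twisted signature theorem \cite{ABP73} gives the index $m\,\sigma(S^1\times F)\pm2^{(f+1)/2}$, and the first term is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}(1)]
Suppose that $\ess(Q)$ misses $[-C_F,C_F]$. Being closed, it also misses $[-C,C]$ for some $C>C_F$. Let $\chi(r)\in[0,1]$ equal $1$ for $r\le2t$ and $0$ for $r\geq3t$. On forms with values in $\mathbb C^m$ consider the odd self-adjoint operators
\[
Q_s\coloneqq Q\otimes1+s\chi\,c(\theta),\qquad s\in[0,1].
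\]
By \eqref{Eq:Asymp}, $\norm{\chi c(\theta)}<C$ if $t$ is small. So all $Q_s$ are Fredholm, and
\begin{equation}\label{Eq:Same}
\ind Q_1^+=\ind Q_0^+ .
\end{equation}

We now compute the difference of these indices in another way. On $\mathbb R\times\cF$ choose a metric and a potential which agree with $g$ and $W$ on $[t,4t]\times\cF$. For large $|r|$ take the product metric, and the potential for which the graded operator is $\partial_r+A_H+A_V+\delta$. This is possible because $\nu+\delta-R$ is a bundle map. Let $\widehat Q_0$ be the resulting operator with coefficients in $\mathbb C^m$, and put $\widehat Q_1\coloneqq\widehat Q_0+\chi c(\theta)$.

For $r>3t$ we have $Q_1=Q_0$. For $r<2t$ we have $Q_1=\gamma^{-1}Q_0\gamma$, and by the hypothesis on the domain, $\gamma^{\pm1}$ preserves the elements of the domain supported there. The same holds for $\widehat Q_0$ and $\widehat Q_1$. Cut $Q_1^+$ and $\widehat Q_0^+$ along the necks over $(t,2t)$ and $(3t,4t)$, and exchange the middle pieces. Use $\gamma$ as the identification on the first neck and the identity on the second. The resulting operators are unitarily equivalent to $Q_0^+$ and $\widehat Q_1^+$. Two applications of Lemma \ref{Lem:Cut} give
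\[
\ind Q_1^+-\ind Q_0^+=\ind\widehat Q_1^+-\ind\widehat Q_0^+ .
\]
On the right we may deform the metric and the potential over a compact set until they are independent of $r$. Then $\ind\widehat Q_0^+=0$, while $\ind\widehat Q_1^+\neq0$ by Lemma \ref{Lem:Flow}. This contradicts \eqref{Eq:Same}.

Finally, invariant smooth functions on $M$ have bounded gradient on $X$. So if $D+W$ is essentially self-adjoint, its closure satisfies the hypotheses on $Q$.
\end{proof}

\subsection{Natural potentials}

\begin{definition}\label{Def:Natural}
A \emph{natural potential} in dimension $4k+1$ assigns a potential $W_M$ on the orbit space $X$ to every closed oriented Riemannian $(4k+1)$-manifold $M$ with an effective semi-free isometric circle action. We require every orientation preserving equivariant isometry between invariant open subsets of $M$ and $M'$ to carry $W_M$ to $W_{M'}$.
\end{definition}

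The potential in \eqref{Eq:Orduz} is natural. So is any potential given by a universal local expression in the metric and $V$.

\begin{proof}[Proof of Theorem \ref{THM3}(2)]
Let $f=4k-1$. For $\ell>0$ let $T_\ell\coloneqq\mathbb R^f/2\pi\ell\,\mathbb Z^f$ and $M_\ell\coloneqq T_\ell\times S^2$, with the circle rotating the round sphere. The orbit space is $T_\ell\times(0,\pi)$, and $N=0$. Suppose that $W$ is natural and that $Q_\ell\coloneqq D+W_{M_\ell}$ is essentially self-adjoint and Fredholm for all $\ell$.

By naturality $W_{M_\ell}$ depends only on $r\in(0,\pi)$, is independent of $\ell$, and commutes with $SO(f)$. Fourier series decompose $Q_\ell$ into the self-adjoint operators
\[
Q(\xi)=c(dr)\partial_r+W(r)+ic(\xi),\qquad\xi\in\ell^{-1}\mathbb Z^f .
\]
These are defined for all $\xi\in\mathbb R^f$ on a common domain. The functions
\[
a(\xi)\coloneqq\dist(0,\spec Q(\xi)),\qquad b(\xi)\coloneqq\min\{1,\dist(0,\ess Q(\xi))\}
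\]
are $1$-Lipschitz and depend only on $|\xi|$. Every value of $|\xi|$ occurs in one of the lattices, so $b>0$ everywhere.

Since $Q_\ell$ is Fredholm for $\ell=1$, there is $c>0$ with $a(\xi)\geq2c$ for all but finitely many $\xi\in\mathbb Z^f$. Every large real number is within $c$ of a number $\sqrt{n^2+j^2}$ with $n,j\in\mathbb Z$, because for fixed $n$ these numbers cross $[n,n+1]$ in steps of size $O(n^{-1/2})$. Hence $a\geq c$ outside some ball. After decreasing $c$, we also have $b\geq c$ on that ball, by compactness. Each lattice meets the ball in a finite set. Therefore $\ess(Q_\ell)\cap(-c,c)=\emptyset$ for every $\ell$.

On the other hand, rescaling a fixed map $\gamma$ in \eqref{Eq:CF} gives $C_{T_\ell}=C_{T_1}/\ell$. For large $\ell$ this contradicts Theorem \ref{THM3}(1).
\end{proof}

\begin{example}\label{Ex:Sharp}
Naturality is needed in Theorem \ref{THM3}(2), and $C_F$ cannot be replaced by $0$ in Theorem \ref{THM3}(1). On the orbit space of $M_1$, the Fourier modes of $D^+$ are $\partial_r+\sum_j\xi_j\Gamma_j$ with $\xi\in\mathbb Z^f$. Here the $\Gamma_j\coloneqq ic(dx_j)\alpha$ are anti-commuting self-adjoint involutions. Define a potential by $W^+\coloneqq\frac12\Gamma_1+\cot(r)\,\Gamma_2$. The proof of Lemma \ref{Lem:T}(1), applied at both endpoints, shows that $D+W$ is essentially self-adjoint. On each Fourier mode,
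\[
\re\inner{(D+W)^\pm u}{\Gamma_1u}=(\xi_1+\tfrac12)\norm u^2 .
\]
So $|D+W|\geq1/2$, and $D+W$ is invertible. By Theorem \ref{THM3}(1) it is not discrete.
\end{example}

\end{document}
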